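\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{tha}{Theorem}
\renewcommand{\thetha}{\Alph{tha}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{sett}[thm]{Setup}
\newtheorem{df}[thm]{Definition}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\tw}{{\rm tw}}

\title[Linear Ramsey numbers by moving one vertex at a time]
{Linear Ramsey Numbers for Bounded-Degree Hypergraphs by Moving One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10, 05C55, 05C65}
\keywords{Ramsey theory, bounded-degree hypergraph, greedy embedding.}

\begin{document}

\begin{abstract}
We give a short proof that uniform hypergraphs of bounded degree have linear Ramsey numbers, for every uniformity and every number of colors. The hypergraph is first folded onto a single monochromatic clique. Its vertices are then moved apart one at a time, without changing the color of any edge. The only tools are Ramsey's theorem and Markov's inequality.
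\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a {\bf $k$-uniform hypergraph}, that is, a finite set $V(H)$ of vertices together with some of its $k$-subsets, the edges. The {\bf Ramsey number} $R_b(H)$ is the smallest size of a set $\Omega$ such that, however the $k$-subsets of $\Omega$ are colored with $b$ colors, some injection $V(H)\to\Omega$ sends all edges to sets of one color. We write $K_r^{(k)}$ for the {\bf clique} of order $r$, which has $r$ vertices and all possible edges. The following is the only combinatorial result that our proof assumes.

\begin{tha}[Ramsey (1930) \cite{Ramsey}]\label{ramsey}
The number $R_b(K_r^{(k)})$ is finite for all positive integers $b,k,r$.
\end{tha}

Two distinct vertices are {\bf neighbors} if they lie in a common edge, and the {\bf maximum degree} of $H$ is the largest number of neighbors of a vertex. (Some authors count edges instead. A vertex in $D$ edges has at most $(k-1)D$ neighbors, so our bounds cover that convention too.) Burr and Erd\H{o}s \cite{BE} conjectured that bounding the degree of a graph makes its Ramsey number linear. This was confirmed by means of Szemer\'edi's regularity lemma.

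\begin{tha}[Chv\'atal--R\"odl--Szemer\'edi--Trotter (1983) \cite{CRST}]
Graphs $H$ with $N$ vertices and maximum degree at most $\Delta$ satisfy $R_2(H)=O_\Delta(N)$.
\end{tha}

For hypergraphs, Kostochka--R\"odl \cite{KR} proved the bound $N^{1+o(1)}$. Hypergraph regularity then gave linear bounds, first for $k=3$ (Cooley et al.\ \cite{CFKO}, Nagle et al.\ \cite{NORS}) and later for all $k$ (Cooley et al.\ \cite{CFKO2} for two colors, Ishigami \cite{Ilr} for any number). We reprove the main theorem of \cite{Ilr}, with an explicit constant.

\begin{thm}[Main Theorem]\label{main}
For positive integers $b,k,\Delta$, put $m:=R_b(K_{\Delta+1}^{(k)})$ and
\[
C:=\left((\Delta+1)(2\Delta+1)\,b^{\binom{2\Delta}{k-1}}\binom{m}{\Delta+1}\right)^{2^\Delta}.
\]
Then $R_b(H)\le CN$ for every $k$-uniform hypergraph $H$ with $N\ge1$ vertices and maximum degree at most $\Delta$.
\end{thm}

Proofs without regularity are already known. Conlon--Fox--Sudakov \cite{CFS} pass to an auxiliary partite hypergraph of higher uniformity, apply dependent random choice repeatedly, and then embed greedily. The simplest earlier proof that we know is the recent one of Dragani\'c--Sudakov \cite[\S2, \S3.4]{DS}, who treat $k=2,3$ and note that the argument extends to all $k$. They fix a monochromatic clique of order $4\Delta$ and work in $4\Delta$ rounds. Each round gives up one clique vertex and embeds a maximal independent set among the vertices that currently have many candidate images. A vertex left over at the end has had few candidates in at least $3\Delta$ rounds. To exclude this, they list the possible candidate sets, define bad tuples through the unions of the small ones, and count the cliques for which a given tuple is bad.

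Our proof shares two ideas with \cite{DS}. The vertices of one clique, chosen by averaging, stand in for the vertices not yet embedded. Also, the images of the embedded neighbors of a vertex are kept in a list, which is controlled by looking ahead to all its completions; this device goes back to \cite{FS,CFS}. However, we need no rounds, independent sets, postponed vertices or bad tuples, and we never describe a candidate set explicitly, so that all uniformities are handled in the same words. Two observations make this possible.
\begin{itemize}
\item In any partition of a finite set, the reciprocal of the density of the class of a random point has mean equal to the number of classes. This yields one weight function, of bounded mean, which controls the number of candidates at every step (Lemma \ref{weight}).
\item If we always treat a vertex with a shortest list, then a step at worst squares the bound on each weight that it affects. Each weight is affected at most $\Delta$ times, so no vertex ever runs short of candidates (Lemma \ref{moving}).
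\end{itemize}

Some other ingredients also have precedents. Sorting vertices by the colors that they form with a few random vertices is the idea behind the regularization in \cite{Ireg}. Reciprocals of the sizes of candidate sets appear in Lee's \emph{defect} \cite{Lee}. The reduction to monochromatic cliques is used in \cite{KR,CFS,DS}, and we carry it out as in \cite{Ilr}, by applying Theorem \ref{ramsey} to $m$ random vertices.

The simplification keeps the known order of growth in $\Delta$ when $k\ge3$. Let $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$, and fix $b$ and $k\ge3$. Erd\H{o}s--Rado \cite{ER} showed that $m\le\tw_k(O(\Delta))$. Since
\[
\log_2C\le 2^\Delta\left((\Delta+1)\log_2m+O(\Delta^{k-1})\right),
\]
we get $C\le\tw_k(O(\Delta))$. This is the bound of \cite{CFS} for $k\ge4$ and of \cite{DS} for $k=3$. For $b\ge4$ it is optimal up to the implied constant \cite{BHS}. On the other hand, the constant in \cite{DS} is only quadratic in a clique Ramsey number, and for graphs it is far better than ours.

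\section{Statements of Weight Lemma and Main Lemma}

We write $[\ell]=\{1,\dots,\ell\}$. All probabilities $\Prob$ and expectations $\Ex$ refer to independent uniform choices.

\begin{sett}\label{setup}
Fix positive integers $b,k,r,\Delta$, and put $h:=r+\Delta$. Fix a nonempty finite set $\Omega$ and a coloring $\chi$ of its $k$-subsets with colors in $[b]$. So that repeated vertices need no special treatment, put $\chi(T):=1$ for every $T\subset\Omega$ with $|T|<k$.
\end{sett}

\begin{df}[Patterns and substitutes]
A {\bf list} is a finite sequence $s=(x_1,\dots,x_\ell)$ of elements of $\Omega$, not necessarily distinct. Its {\bf pattern} is the coloring
\[
I\longmapsto\chi(\{x_i: i\in I\})
\]
of the $k$-subsets $I$ of $[\ell]$. For $i\in[\ell]$, an element $y\in\Omega$ is an {\bf $i$-substitute} for $s$ if replacing the $i$th entry of $s$ by $y$ leaves the pattern unchanged. Put
\[
d_i(s):=\Prob_{y\in\Omega}[\,y\text{ is an $i$-substitute for }s\,].
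\]
This is positive, because $x_i$ itself is an $i$-substitute.
\end{df}

\begin{df}[Weight]
The {\bf weight} of a list $s$ of length at most $h$ is
\begin{equation}\label{w}
w(s):=
\begin{cases}
\sum_{i\in[h]}1/d_i(s)&\text{if $s$ has length $h$,}\\[2pt]
\Ex_{y\in\Omega}[w(s,y)]&\text{if $s$ is shorter,}
\end{cases}
\end{equation}
where $(s,y)$ is $s$ with $y$ appended. Thus $w(s)\ge1$, and $w(s)$ is the mean weight of the lists of length $h$ that begin with $s$.
\end{df}

\begin{lemma}[Weight Lemma]\label{weight}
\leavevmode
\begin{itemize}
\item[(i)] The empty list has weight $w(\emptyset)\le h\,b^{\binom{h-1}{k-1}}$.
\item[(ii)] If $s$ has length $\ell\le h$, then $d_i(s)\ge1/w(s)$ for all $i\in[\ell]$.
\end{itemize}
\end{lemma}

The next lemma says that the pattern of a list of small weight can be blown up to any bounded-degree hypergraph of linear size.

\begin{lemma}[Main Lemma]\label{moving}
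Let $H$ be a $k$-uniform hypergraph with $N\ge1$ vertices and maximum degree at most $\Delta$, and let $c:V(H)\to[r]$ take different values on any two neighbors. Let $a=(a_1,\dots,a_r)$ be a list with
\[
|\Omega|\ge\big((\Delta+1)\,w(a)\big)^{2^\Delta}N.
\]
Then there is an injection $\varphi:V(H)\to\Omega$ such that
\begin{equation}\label{color}
\chi(\varphi(e))=\chi(\{a_{c(v)}:v\in e\})\quad\text{for every edge $e$ of $H$.}
\end{equation}
\end{lemma}

\section{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{weight}]
(i) In a list $s$ of length $h$, fix all entries but the $i$th, and partition the values $x_i\in\Omega$ according to the resulting pattern. Only the sets $I$ containing $i$ can change color, so there are at most $b^{\binom{h-1}{k-1}}$ classes. If $x_i$ lies in the class $P$, then $d_i(s)=|P|/|\Omega|$. Hence
\[
\Ex_{x_i\in\Omega}\left[\frac1{d_i(s)}\right]
=\sum_P\frac{|P|}{|\Omega|}\cdot\frac{|\Omega|}{|P|}\le b^{\binom{h-1}{k-1}}.
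\]
Now average over the other entries and sum over $i\in[h]$.

(ii) Let $t$ be a list of length $h$ that begins with $s$. Every $i$-substitute for $t$ is one for $s$, so $1/d_i(s)\le1/d_i(t)\le w(t)$. Now average over $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moving}]
Put $M_j:=((\Delta+1)w(a))^{2^j}$, so that $M_{j+1}=M_j^2$ and $M_0\le\dots\le M_\Delta\le|\Omega|/N$.

Start with the map $\varphi(v):=a_{c(v)}$. We will {\bf move} each vertex exactly once, that is, redefine its image. For an unmoved vertex $v$, let $j(v)\le\Delta$ be the number of its moved neighbors. Let $s_v$ be the list $a$ followed by the images of these neighbors, in the order in which they were moved. We maintain three properties:
\begin{itemize}
\item[(a)] $\varphi$ satisfies \eqref{color};
\item[(b)] the moved vertices have distinct images;
\item[(c)] $(\Delta+1)\,w(s_v)\le M_{j(v)}$ for every unmoved vertex $v$.
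\end{itemize}
All three hold at the start. Once every vertex has been moved, (a) and (b) give the lemma.

Take an unmoved vertex $v$ for which $j:=j(v)$ is \emph{smallest}, and pick $y\in\Omega$ at random. By Lemma \ref{weight}(ii) and (c),
\begin{equation}\label{many}
\Prob[\,y\text{ is a $c(v)$-substitute for }s_v\,]\ge\frac{\Delta+1}{M_j}.
\end{equation}
Fewer than $N$ vertices have been moved, so
\begin{equation}\label{used}
\Prob[\,y\text{ is the image of a moved vertex}\,]<\frac N{|\Omega|}\le\frac1{M_j}.
\end{equation}
Let $u$ be an unmoved neighbor of $v$. Then $j(u)\ge j$ by the choice of $v$, and $j(u)<\Delta$ because $v$ is unmoved. Thus $s_u$ is shorter than $h$, and $\Ex[w(s_u,y)]=w(s_u)$ by \eqref{w}. Markov's inequality and (c) give
\begin{equation}\label{heavy}
\Prob[\,(\Delta+1)\,w(s_u,y)>M_{j(u)+1}\,]
\le\frac{M_{j(u)}}{M_{j(u)+1}}=\frac1{M_{j(u)}}\le\frac1{M_j}.
\end{equation}
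There are at most $\Delta$ such $u$, so the events in \eqref{used} and \eqref{heavy} have total probability less than $(\Delta+1)/M_j$. By \eqref{many}, some $c(v)$-substitute $y$ for $s_v$ avoids all of them. Move $v$ to this $y$. Then (b) and (c) still hold, since the only lists that change are the lists $s_u$ above, which become $(s_u,y)$.

For (a), only the edges $e$ containing $v$ matter. Before the move, the image of each $u\in e$ occupies a position of $s_v$: position $c(u)$ if $u$ is unmoved, and the position appended for $u$ otherwise. These $k$ positions are distinct, because $c$ is injective on $e$. So $\chi(\varphi(e))$ is the color of this set of positions in the pattern of $s_v$. Moving $v$ amounts to putting $y$ in position $c(v)$, which leaves the pattern unchanged. Hence (a) still holds.
\end{proof}

\section{Proof of the Main Theorem}

Let $|\Omega|=CN$, and let $\chi$ be any $b$-coloring of the $k$-subsets of $\Omega$. We use Setup \ref{setup} with $r=\Delta+1$, so that $h=2\Delta+1$.

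In a random list $x\in\Omega^m$, each of the $\binom mr$ subsequences of length $r$ has expected weight $w(\emptyset)$. Fix an $x$ for which these weights sum to at most $\binom mr w(\emptyset)$. The pattern of $x$ is a $b$-coloring of the $k$-subsets of $[m]$. By the definition of $m$, some subsequence $a$ of length $r$ has a constant pattern, say red. By Lemma \ref{weight}(i),
\[
w(a)\le\binom mr w(\emptyset)\le\binom m{\Delta+1}(2\Delta+1)\,b^{\binom{2\Delta}{k-1}},
\]
and therefore $((\Delta+1)w(a))^{2^\Delta}N\le CN=|\Omega|$.

Every vertex of $H$ has fewer than $r$ neighbors, so we can greedily choose $c:V(H)\to[r]$ with different values on any two neighbors. Lemma \ref{moving} now gives an injection $\varphi:V(H)\to\Omega$ such that $\varphi(e)$ is red for every edge $e$. As $\varphi$ is injective, each $\varphi(e)$ has $k$ elements and is red in the original coloring. This is a monochromatic copy of $H$, and Theorem \ref{main} follows. \qed

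\end{document}
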